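\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\bfc}{\mathbf c}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title[Normal forms in counter-graph automatic groups]
{A short proof that counter-graph automatic groups have
polynomial time normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cayley graph automatic group; counter automaton; normal form;
word problem; polynomial time algorithm}
\subjclass[2020]{20F65, 20F10, 68Q45}

\begin{abstract}
We give a short proof of a theorem of Elder and Taback: if a finitely
generated group has a quasi-realtime $k$-counter-graph automatic structure
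with quasigeodesic normal form, then normal forms can be computed in
polynomial time. We multiply by a generator by finding an arbitrary path
to an accepting vertex in a graph that has a single rule for its edges.
The hypotheses are unchanged, and the time bound improves from
$O(n^{2k+2})$ to $O(n^{k+2})$. The argument also applies to asynchronous
multipliers and to normal forms of polynomial length.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the computation of normal forms in the counter-graph
automatic groups of Elder and Taback \cite{ET}. These generalize the graph
automatic groups of Kharlampovich, Khoussainov and Miasnikov \cite{KKM} by
allowing the automata to use $k$ integer counters. Elder and Taback proved
that when the normal form is quasigeodesic, the normal form of a word of
length $n$ in the generators can be found in time $O(n^{2k+2})$
(\cite{ET}, Theorem 3.1). We prove this theorem in half a page, with the
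bound $O(n^{k+2})$.

The case without counters is due to Epstein {\em et al.}\ for automatic
groups (\cite{WordProc}, Theorem 2.3.10), and appears in Section 8 of
\cite{KKM} for graph automatic groups. Blanchette, Choffrut and Reutenauer
\cite{BCR} compute representatives when multiplication is given by
rational relations, again without counters. Berdinsky, Elder and
Kruengthomya (\cite{BEK}, Theorem 10) compute quasigeodesic normal forms
in polynomial time under the hypothesis that multiplication by each
generator takes polynomial time. For counter automata, verifying that
hypothesis is the substance of the problem, and the only proof of the
theorem that we know is the original one.

That proof passes from a normal form $u$ to the normal form $v$ of an
adjacent element by growing the possible computations of the multiplier
automaton in layers. It uses a second, marked kind of configuration to
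record that $v$ has ended, three extension rules, and bundles of
$\e$-transitions. A separate phase, with its own pruning step and stopping
argument, begins when $u$ has ended. Two observations remove all of this.
First, the multiplier automaton already rejects badly padded words, so the
algorithm need not watch for them: {\em every} accepting run that reads
$u$ in the upper row reads $v$ in the lower row. Second, if we record how
much of $u$ has been read, rather than how many input letters, then
ordinary, padded and $\e$-transitions all obey the same rule. What remains
is to find a path in a graph. Its out-degree is bounded, which gives the
better exponent; this last remark would also sharpen the count in
\cite{ET}.

Section~\ref{sec:defns} collects the definitions and fixes the model of
computation. Section~\ref{sec:main} contains the theorem and its proof,
and in Section~\ref{sec:hyp} we weaken the hypotheses.

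The plan of multiplying by one generator at a time comes from
\cite{WordProc}, and the plan of searching through polynomially many
counter configurations is that of \cite{ET}. Bounding the counters by the
running time is a classical device in the study of counter machines; see
\cite{FMR,Greibach}. Our graph is a version, with counters, of the
standard product of a finite transducer with an input word; see for
example \cite{PR}. Our contribution is to note that this product can
replace the layered construction. No result from these papers is used in
the proof.

\section{Background and Definitions}\label{sec:defns}

\subsection{Counter automata}
We work with the most general automata allowed in Theorem 3.1 of
\cite{ET}. Blind and deterministic counter automata are special cases.

\begin{defn}[counter automaton]
Let $k\geq 0$. A {\em $k$-counter automaton} $M$ over a finite alphabet
has finitely many states, including a start state $\tau_0$ and some accept
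states, and finitely many transitions between states. Each transition
carries a label, which is a letter or the empty word $\e$, and a fixed
instruction for $k$ integer counters. The instruction may require certain
counters to be zero or nonzero, add constants to counters, and reset
counters to zero.

We write $(\tau,\bfc)\xrightarrow{a}(\tau',\bfc')$, and call this a
{\em move}, if a transition from $\tau$ to $\tau'$ with label $a$ is
permitted at the counter values $\bfc\in\mathbb Z^k$ and changes them to
$\bfc'$. A {\em run} is a sequence of consecutive moves starting at
$(\tau_0,\zero)$, and it {\em reads} the concatenation of their labels. It
is {\em accepting} if it ends at $(\tau,\zero)$ with $\tau$ an accept
state. The language of $M$ consists of the words read by accepting runs.

The automaton is {\em quasi-realtime} if there is an integer $K\geq 1$
such that no run has $K$ consecutive moves labeled $\e$.\footnote{We only
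use that each accepted word has some accepting run with this property. If
the bound is instead regarded as a rule that disqualifies other runs, it
can be enforced by storing the number of consecutive $\e$-moves in the
state.} The languages of quasi-realtime $k$-counter automata form the
class $\mathscr S_k$.
\end{defn}

\subsection{Counter-graph automatic groups}
Throughout, $G$ is a group with a finite symmetric generating set $X$, and
$\Lambda$ is a finite alphabet. The length of a word $u$ is written $|u|$.

\begin{defn}[quasigeodesic normal form; \cite{ET}]
A {\em normal form} is a language $L\subseteq\Lambda^*$ together with a
bijection $u\mapsto\ou$ from $L$ to $G$. Write $\|u\|$ for the word length
of $\ou$ with respect to $X$. We call $L$ {\em quasigeodesic} if, for some
positive integer $D$, every $u\in L$ satisfies $|u|\leq D(\|u\|+1)$.
\end{defn}

Let $\Lambda_\diamond=\Lambda\cup\{\diamond\}$, where $\diamond$ is a new
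symbol. The {\em convolution} $\otimes(u,v)$ of $u,v\in\Lambda^*$ is the
word over $\Lambda_\diamond^2$ obtained by writing $u$ above $v$ and
padding the shorter word on the right with $\diamond$. For any word $z$
over $\Lambda_\diamond^2$, let $\pi_1(z)$ and $\pi_2(z)$ be its upper and
lower rows with every $\diamond$ erased. Thus $\pi_1$ and $\pi_2$ are
homomorphisms to $\Lambda^*$, and they send $\otimes(u,v)$ to $u$ and $v$
respectively.

\begin{defn}[$\mathscr S_k$-graph automatic group; \cite{ET}]
The triple $(G,X,\Lambda)$ is {\em $\mathscr S_k$-graph automatic} with
normal form $L$ if $\mathscr S_k$ contains $L$ and each of the languages
\[L_x=\{\otimes(u,v)\mid u,v\in L,\ \ov=_G\ou x\},\qquad x\in X.\]
We fix a quasi-realtime $k$-counter automaton $M_x$ accepting $L_x$.
\end{defn}

\subsection{Remarks on the model of computation}
The count in \cite{ET} charges constant time for updating and storing a
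configuration. Accordingly, we use a random access machine on which an
operation on integers of $O(\log n)$ bits takes constant time. The group
and its automata are fixed, and implied constants may depend on them. The
only algorithmic tool we need is the textbook graph search.

\begin{lem}\label{lem:search}
Given a directed graph with $V$ vertices and $E$ edges by its adjacency
lists, a path from a specified vertex to a specified set of vertices can
be found, or shown not to exist, in time $O(V+E)$.
\end{lem}
\begin{proof}
Mark the initial vertex. Process each marked vertex once, marking its
unmarked out-neighbors and storing at each the edge used to reach it. This
marks exactly the reachable vertices, and from any of them the stored
edges lead back to the initial vertex in fewer than $V$ steps.
\end{proof}

\section{Counter-graph automatic implies normal forms in time
$O(n^{k+2})$}\label{sec:main}

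The following statement has the hypotheses of Theorem 3.1 of \cite{ET},
and implies it because $k+2\leq 2k+2$.

\begin{thm}\label{thm:main}
Suppose that $X$ is finite and $(G,X,\Lambda)$ is $\mathscr S_k$-graph
automatic with quasigeodesic normal form $L$, and let $p\in X^*$ and
$q\in L$ with $\overline q=_G p$ be given. Then for $w\in X^*$ of length
$n$, the word of $L$ representing $w$ can be computed in time
$O(n^{k+2})$.
\end{thm}

\begin{proof}
Write $p^{-1}w=x_1\dots x_r$ with $x_i\in X$ and $r=|p|+n$, and let
$u_i\in L$ represent $px_1\dots x_i$. Then $u_0=q$, the required output is
$u_r$, and every $u_i$ has length at most $N=D(|p|+r+1)=O(n)$. So it
suffices to compute $v=u_i$ from $u=u_{i-1}$ in time $O(n^{k+1})$.

Put $M=M_{x_i}$. As $X$ is finite, we can choose $K$ and $m$, independent
of $i$, so that $K$ is a quasi-realtime bound for $M$ and no move raises
the absolute value of a counter by more than $m$. The word $\otimes(u,v)$
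has length at most $N$, so $M$ accepts it by a run of at most $K(N+1)$
moves. During this run the counters stay in $[-B,B]$, where
$B=mK(N+1)=O(n)$.

Let $\Gamma$ be the graph whose vertices are the triples $(y,\tau,\bfc)$
with $y$ a prefix of $u$, $\tau$ a state of $M$ and
$\bfc\in\{-B,\dots,B\}^k$. It has an edge
\[(y,\tau,\bfc)\xrightarrow{\ a\ }(y\,\pi_1(a),\tau',\bfc')
\quad\text{for each move}\quad
(\tau,\bfc)\xrightarrow{\ a\ }(\tau',\bfc')\]
for which both triples are vertices. Call a path {\em successful} if it
goes from $(\e,\tau_0,\zero)$ to $(u,\tau,\zero)$ for some accept state
$\tau$. The first coordinate records the upper row read so far. Hence the
successful paths are exactly the accepting runs that keep the counters in
$[-B,B]$ and read a word $z$ with $\pi_1(z)=u$.

By the choice of $B$, a successful path exists. The label $z$ of {\em any}
successful path lies in $L_{x_i}$ and has $\pi_1(z)=u$. So $\pi_2(z)$ is a
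word of $L$ representing $\ou x_i$, and therefore $\pi_2(z)=v$.

The graph $\Gamma$ has $O(n^{k+1})$ vertices, each with at most one
outgoing edge for each transition of $M$. Storing prefixes by their
lengths, we can write down each edge in constant time. So in time
$O(n^{k+1})$ we can build $\Gamma$, find a successful path by
Lemma~\ref{lem:search}, and read off $v$.
\end{proof}

\begin{cor}
Under the same hypotheses, the word problem of $G$ is solvable in time
$O(n^{k+2})$.
\end{cor}
\begin{proof}
Compare the normal form of the input with that of the empty word.
\end{proof}

\section{Weakening the hypotheses}\label{sec:hyp}

The algorithm does not need to be told the constant $D$. Whatever the
value of $B$, a successful path gives the correct word $v$, so we may try
$B=1,2,4,\dots$ until one appears. For $k\geq 1$ the costs are bounded by
a geometric series whose sum is $O(n^{k+1})$, and for $k=0$ the first
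attempt succeeds.

The proof also makes no use of an automaton for $L$, or of the position of
the padding symbols, and it uses the quasigeodesic hypothesis only to
choose $N$. It therefore covers multipliers that read their two words at
different speeds.

\begin{prop}
Let $L$ be a normal form for $G$ with $|u|\leq D(\|u\|+1)^d$ for all
$u\in L$, where $D$ and $d$ are positive integers, and let $p,q$ be given
as in Theorem~\ref{thm:main}. Suppose that for each $x\in X$ there is a
language $R_x\in\mathscr S_k$ over
$\Lambda_\diamond^2\setminus\{(\diamond,\diamond)\}$ with
\[\{(\pi_1(z),\pi_2(z))\mid z\in R_x\}
=\{(u,v)\in L\times L\mid \ov=_G\ou x\}.\]
Then normal forms can be computed in time $O(n^{d(k+1)+1})$.
\end{prop}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $R_x$ in place of $L_x$
and $N=2D(|p|+r+1)^d$. In place of $\otimes(u,v)$, use any word
$z\in R_{x_i}$ with $\pi_1(z)=u$ and $\pi_2(z)=v$; its length is at most
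$|u|+|v|\leq N$. Each of the $r=O(n)$ graphs now has
$O(N^{k+1})=O(n^{d(k+1)})$ vertices and edges.
\end{proof}

Some bound on the length of normal forms is needed, since the output must
be written down. In the structures for Baumslag-Solitar groups in
Section 6 of \cite{ET}, for instance, normal forms can be exponentially
longer than geodesics.

\begin{thebibliography}{10}

\bibitem{BEK}
D.~Berdinsky, M.~Elder and P.~Kruengthomya,
\emph{Cayley polynomial-time computable groups},
arXiv:2008.02511.

\bibitem{BCR}
B.~Blanchette, C.~Choffrut and C.~Reutenauer,
\emph{Quasi-automatic semigroups},
Theoret. Comput. Sci. (2019); arXiv:1906.02842.

\bibitem{ET}
M.~Elder and J.~Taback,
\emph{$\mathcal C$-graph automatic groups},
J. Algebra \textbf{413} (2014), 289--319; arXiv:1312.7425.
Numbering follows the arXiv version.

\bibitem{WordProc}
D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson
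and W.~P.~Thurston,
\emph{Word processing in groups},
Jones and Bartlett, Boston, 1992.

\bibitem{FMR}
P.~C.~Fischer, A.~R.~Meyer and A.~L.~Rosenberg,
\emph{Counter machines and counter languages},
Math. Systems Theory \textbf{2} (1968), 265--283.

\bibitem{Greibach}
S.~A.~Greibach,
\emph{Remarks on the complexity of nondeterministic counter languages},
Theoret. Comput. Sci. \textbf{1} (1976), 269--288.

\bibitem{KKM}
O.~Kharlampovich, B.~Khoussainov and A.~Miasnikov,
\emph{From automatic structures to automatic groups},
Groups Geom. Dyn. \textbf{8} (2014), 157--198; arXiv:1107.3645.

\bibitem{PR}
F.~C.~N.~Pereira and M.~D.~Riley,
\emph{Speech recognition by composition of weighted finite automata},
arXiv:cmp-lg/9603001.

\end{thebibliography}

\end{document}
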